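\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{counterex}[teo]{Counterexample}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\mT}{\mathcal T}
\newcommand{\mM}{\mathcal M}
\newcommand{\mE}{\mathcal E}
\newcommand{\mN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}

\title[$\Gamma$-closure of functionals depending on vector fields]{$\Gamma$-closure of functionals depending on vector fields. A characterization of all limits.}
\author{Claude}
\date{Autonomous unpublished manuscript}

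\begin{document}

\begin{abstract}
We characterize the $\Gamma$-limits of convex integral functionals depending on Lipschitz vector fields in dimension $n\ge3$, when neither the vector fields nor the growth constants are kept fixed. The limits of $p$-Dirichlet integrals are exactly the lower semicontinuous functionals which vanish at $0$ and do not increase under $1$-Lipschitz maps between finite dimensional $\ell^p$ spaces. A similar criterion holds for general convex integrands. These are nonlinear counterparts of the closure theorem of Camar-Eddine and Seppecher. In contrast with the quadratic case, some nonlinear Dirichlet forms are not limits.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded connected open set and let $1<p<\infty$. The aim of this paper is to describe all $\Gamma$-limits, in the topology of $L^p(\Om)$, of functionals of the form
\begin{equation}\label{F}
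F_{f,X}(u):=\begin{cases}\int_\Om f(x,Xu(x))\,dx&\text{if }u\in W^{1,p}_X(\Om),\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Here $X=(X_1,\dots,X_m)$ is a family of vector fields with Lipschitz coefficients, $W^{1,p}_X(\Om)$ is the associated Sobolev space, and $f:\Om\times\R^m\to[0,\infty)$ is an \emph{admissible integrand}. By this we mean a Borel function such that, for some $0<c_0\le c_1$ and a.e.\ $x\in\Om$,
\begin{itemize}
\item[$(I_1)$] $f(x,\cdot)$ is convex and $f(x,0)=0$;
\item[$(I_2)$] $c_0|\eta|^p\le f(x,\eta)\le c_1(|\eta|^p+1)$ for all $\eta\in\R^m$.
\end{itemize}
When $f(x,\eta)=a(x)|\eta|^p$ we call \eqref{F} a \emph{$p$-Dirichlet integral} with weight $a$.

Maione, Pinamonti and Serra Cassano \cite{MPSC} proved that the functionals \eqref{F} form a $\Gamma$-compact class when $X$, $c_0$, $c_1$ are fixed and the $X_j$ are linearly independent outside a closed null set. More general integrands were treated in \cite{EV}, the independence assumption was removed in \cite{V}, and converging families of vector fields were studied in \cite{MPV}. In all these results uniform bounds force the limit to be an integral functional. Without such bounds the limit can be nonlocal, as happens for composites with thin, highly conducting fibres \cite{Kh,Mo,BB}. The \emph{closure problem} asks which functionals can then occur.

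For quadratic functionals the answer is known. Mosco \cite{Mo} showed that the limits are Dirichlet forms, and Camar-Eddine and Seppecher \cite{CS1} proved the converse for $n\ge3$. The converse relies on the fact that Dirichlet forms can be built from two-point interactions. For $p\ne2$ the elimination of an internal variable produces interactions among many points, such as $\min_{c\in\R}\int_\Om|u-c|^p\,dx$, and representation by double integrals fails (see \cite{BD}). To our knowledge no description of the closure was available outside the quadratic case. We will show that it is given by the following property, where $|\cdot|_q$ denotes the $\ell^q$ norm.

\begin{defi}\label{defM}
For $1\le q\le\infty$ let $\mT_q$ be the family of all maps $T:\R^k\to\R^l$, with $k,l\ge1$ arbitrary, such that $|T(y)-T(y')|_q\le|y-y'|_q$ for all $y,y'$. Let $\mT_+$ be the family of maps in $\mT_1\cap\mT_\infty$ which preserve the coordinatewise order.

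We denote by $\mM_p$ (resp.\ $\mM_+$) the class of lower semicontinuous functionals $F:L^p(\Om)\to[0,\infty]$ such that $F(0)=0$ and
\begin{equation}\label{contr}
\sum_{i=1}^lF\big(T_i(u_1,\dots,u_k)\big)\le\sum_{j=1}^kF(u_j)
\end{equation}
for all $T\in\mT_p$ (resp.\ $T\in\mT_+$) and all $u_1,\dots,u_k\in L^p(\Om)$.
\end{defi}

All limits can be obtained from a single family $X$, provided that it satisfies a mild condition.

\begin{defi}
$X$ has the \emph{constancy property} (CP) if, for every connected open set $A\subset\Om$, every $u\in L^p(A)$ with $Xu=0$ in $A$ is a.e.\ constant.
\end{defi}

The Euclidean gradient $D$ satisfies (CP). So does every smooth family satisfying H\"ormander's condition, since $Xu=0$ implies that all commutators annihilate $u$.

Let $n\ge3$ and let $X$ satisfy (CP). We prove the following two results (Theorems \ref{mainP} and \ref{mainC}).
\begin{itemize}
\item The $\Gamma$-limits of $p$-Dirichlet integrals, with arbitrary weights and vector fields, are exactly the elements of $\mM_p$. Each of them is a Mosco limit of functionals $\int_\Om a_h|Xu|^p\,dx$ with smooth positive weights.
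\item The $\Gamma$-limits of functionals \eqref{F}, with arbitrary admissible integrands and vector fields, are exactly the elements of $\mM_+$. Each of them is a Mosco limit of functionals $F_{f_h,X}$.
\end{itemize}

Uniform coercivity does not remove these limits: if $p\le n-1$, each of them appears, added to $\int_\Om|Du|^p\,dx$, as the limit of a sequence with $X=D$ and $c_0=1$ (Theorem \ref{coercive}). We also identify the autonomous integrands which arise from $p$-Dirichlet integrals (Corollary \ref{SQ}) and solve the convex closure problem for vector-valued functions (Theorem \ref{vector}).

By analogy with \cite{CS1} one might expect every nonlinear Dirichlet form \cite{BP,CG} which is nonnegative and vanishes on constants to be a limit. These forms are characterized by two instances of \eqref{contr} with $k=2$. The expectation is false, and in fact no bound on $k$ suffices to define $\mM_+$ (Counterexample \ref{counter}).

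The necessity of \eqref{contr} follows from the chain rule. The proof of its sufficiency has two steps.

\smallskip
\noindent{\bf 1st step.} We approximate $F$ by finite networks of nonlinear resistors with internal nodes (Theorem \ref{netapprox}). To reproduce $F$ at $u_1,\dots,u_k$ we place the network in the \emph{target} space $\R^k$ of $(u_1,\dots,u_k)$. The conductances are provided by the Hahn--Banach theorem, whose hypothesis turns out to be \eqref{contr}.

\smallskip
\noindent{\bf 2nd step.} We realize each network inside $\Om$ by functionals \eqref{F} (Proposition \ref{realize}). Only this step uses (CP) and $n\ge3$.
\smallskip

Finally, let us indicate the origin of some of the ideas. For $T\in\mT_p$ with $T(0)=0$, inequality \eqref{contr} is the diagonal case of the generalized $p$-contraction property of Kajino and Shimizu \cite{KS}, introduced for the study of $p$-energies on fractals. The use of duality on a network indexed by the values of the inputs comes from discrete optimization \cite{CCCJZ}. Its linear counterpart is a theorem of Kwapie\'n \cite{Kw}. That some submodular set functions are not cut functions of networks was discovered in \cite{ZCJ}, and our counterexample is built on a polymatroid of Kinser \cite{Ki}. We do not treat the case $n=2$, where nonlocal effects are known to be restricted \cite{BC}.

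\section{Sobolev spaces depending on vector fields and contractions}

\subsection{Notation and definitions}
We write $\|\cdot\|$ for the norm of $L^p(\Om)$, $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $\chi_A$ for the characteristic function of $A$. The standard basis of $\R^k$ is $\be_1,\dots,\be_k$, and $\partial_\theta\tau=\theta\cdot D\tau$. We abbreviate lower semicontinuous to lsc.

The space $W^{1,p}_X(\Om)$ consists of all $u\in L^p(\Om)$ whose distributional derivatives $X_ju$ belong to $L^p(\Om)$. Its elements of class $C^1$ are dense \cite{FSSC,GN}. Consequently, if $\tau\in C^1(\R^k)$ has bounded gradient and $\bu=(u_1,\dots,u_k)\in W^{1,p}_X(\Om)^k$, then $\tau(\bu)\in W^{1,p}_X(\Om)$ and
\begin{equation}\label{chain}
X(\tau(\bu))=\sum_j\partial_j\tau(\bu)\,Xu_j.
\end{equation}
Moreover, truncation preserves $W^{1,p}_X(\Om)$ and does not increase $|Xu|$. For admissible $f$ the functional $F_{f,X}$ is convex and lsc on $L^p(\Om)$ (see \cite{FSSC,MPSC}).

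\subsection{$\Gamma$-convergence and Mosco convergence}
A sequence $(F_h)_h$ \emph{$\Gamma$-converges} to $F$ if
\begin{itemize}
\item[(1)] $F(u)\le\liminf_hF_h(u_h)$ whenever $u_h\to u$ in $L^p(\Om)$;
\item[(2)] for each $u$ there are $u_h\to u$ in $L^p(\Om)$ with $\limsup_hF_h(u_h)\le F(u)$.
\end{itemize}
It \emph{Mosco converges} if (1) also holds for weakly convergent sequences. A $\Gamma$-limit is lsc. The $\Gamma$-upper limit is lsc too, so it is enough to check (2) on a set of functions $u$ for which the pairs $(u,F(u))$ are dense in
\[
\operatorname{graph}F:=\{(u,F(u)):F(u)<\infty\}.
\]
See \cite{DM} for these facts, and \cite[Chapter 3]{A} for the next ones.

\begin{teo}\label{att}
On the set of convex lsc functionals from a separable reflexive Banach space to $[0,\infty]$ which vanish at $0$:
\begin{itemize}
\item[(i)] Mosco convergence is induced by a metric;
\item[(ii)] an increasing sequence Mosco converges to its supremum, and a decreasing sequence to the lsc envelope of its infimum.
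\end{itemize}
\end{teo}

By (i), a Mosco limit of Mosco limits of a class is itself a Mosco limit of that class. We will use this without further mention.

\subsection{Contraction inequalities}

\begin{lem}\label{elem}
Let $F\in\mM_p\cup\mM_+$. Then $F$ is convex, and there are bounded functions $u_1,u_2,\dots$ such that the pairs $(u_j,F(u_j))$ form a dense subset of $\operatorname{graph}F$. If $F\in\mM_p$, then $F(tu)=|t|^pF(u)$ for all $t\ne0$.
\end{lem}

\begin{proof}
The map of $\R^2$ which replaces both coordinates by their mean lies in $\mT_p\cap\mT_+$. Hence $F$ is midpoint convex and, being lsc, convex. Truncations also lie in $\mT_p\cap\mT_+$. By lower semicontinuity, the truncations $u^R$ of $u$ at the levels $\pm R$ therefore satisfy $F(u^R)\to F(u)$. The second claim follows from the separability of $L^p(\Om)\times\R$.

The map $\R^k\to\R^l$ whose components all equal $t\,k^{-1}\sum_jy_j$, where $|t|^p=k/l$, lies in $\mT_p$. So, if $F\in\mM_p$, we get $F(tu)\le|t|^pF(u)$ when $|t|^p$ is a positive rational number, and then for all $t\neq0$ by lower semicontinuity. Replacing $t$ by $1/t$ gives equality.
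\end{proof}

\begin{prop}\label{nec}
Let $F$ be the $\Gamma$-limit of $F_{f_h,Y^h}$, where the $Y^h$ are finite families of Lipschitz vector fields and the $f_h$ are admissible. Then $F\in\mM_+$. If the $F_{f_h,Y^h}$ are $p$-Dirichlet integrals, then $F\in\mM_p$.
\end{prop}

\begin{proof}
Clearly $F$ is lsc and $F(0)=0$. The mollifications of a map in $\mT_+$ or $\mT_p$ stay in the same family and converge uniformly. It is thus enough to prove \eqref{contr} for smooth $T$. Let $M$ be the Jacobian matrix of $T$ at a point.

If $T\in\mT_+$, then $M$ is \emph{doubly substochastic}: its entries are nonnegative and its row and column sums are at most $1$. For every convex $\vf\ge0$ with $\vf(0)=0$ we have $\vf(\sum_jM_{ij}\eta_j)\le\sum_jM_{ij}\vf(\eta_j)$, whence
\begin{equation}\label{matrix}
\sum_i\vf\Big(\sum_jM_{ij}\eta_j\Big)\le\sum_j\vf(\eta_j).
\end{equation}
If $T\in\mT_p$, then $M$ has $\ell^p$ operator norm at most $1$. So \eqref{matrix} holds for $\vf(\eta)=|\eta\cdot\theta|^p$, and averaging over the unit vectors $\theta$ gives it for $\vf(\eta)=|\eta|^p$.

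In both cases \eqref{chain} and \eqref{matrix} show that $F_{f_h,Y^h}$ satisfies \eqref{contr}. Apply this to sequences $u_{j,h}\to u_j$ as in (2). Since $T_i(u_{1,h},\dots,u_{k,h})\to T_i(\bu)$ in $L^p(\Om)$, the conclusion follows from (1).
\end{proof}

\begin{oss}\label{incr}
If $T\in\mT_+$, then $T(y)-T(y')=M(y-y')$ for some doubly substochastic $M$ depending on $y,y'$. To see this, average the Jacobians of the mollifications along the segment and pass to the limit. Hence $\sum_i\vf(T_i(y)-T_i(y'))\le\sum_j\vf(y_j-y_j')$ for every convex $\vf:\R\to[0,\infty]$ with $\vf(0)=0$.
\end{oss}

\section{Approximation by nonlinear networks}

\begin{defi}\label{defnet}
A \emph{network} consists of a finite set $W$ of \emph{nodes}, a measurable partition $(\Om_z)_{z\in W}$ of $\Om$, in which empty sets are allowed, and a \emph{law} $\vf_e$ for every \emph{edge} $e$. An edge is a pair of distinct nodes, listed in a fixed order as $e^-,e^+$. A law is a convex lsc function $\vf_e:\R\to[0,\infty]$ such that $\vf_e(0)=0$ and $\vf_e(t)\ge c|t|^p$ for some $c>0$. In a \emph{$p$-network} all laws have the form $c_e|t|^p$.

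For $U\in\R^W$ we set
\[
\mE(U):=\sum_e\vf_e\big(U(e^+)-U(e^-)\big),\qquad JU:=\sum_{z\in W}U(z)\chi_{\Om_z}.
\]
The \emph{functional of the network} is $G(u):=\min\{\mE(U):JU=u\text{ a.e.}\}$, with $\min\emptyset=\infty$.
\end{defi}

By the lower bound on the laws, the minimum is attained and $G$ is convex and lsc. We treat two cases together.
\begin{itemize}
\item[(P)] $F\in\mM_p$. We set $q:=p$, and every $\tau\in C^1(\R^k)$ is called a \emph{test function}.
\item[(C)] $F\in\mM_+$. We set $q:=1$. Given a cube $K\subset\R^k$, the test functions are those $\tau\in C^1(\R^k)$ which satisfy $\partial_j\tau\ge0$ for all $j$ and $\sum_j\partial_j\tau\le1$ on $K$.
\end{itemize}

\subsection{A duality lemma}

\begin{lem}\label{dual}
Let $\bu=(u_1,\dots,u_k)$ take values in $K=[-R,R]^k$, and let $F(u_j)<\infty$ for all $j$. Put $\Theta:=\{\theta\in\R^k:|\theta|_q=1\}$. There is a finite nonnegative Borel measure $\mu$ on $K\times\Theta$ such that
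\[
\int|\theta_j|^q\,d\mu\le F(u_j)\qquad\text{and}\qquad F(\tau(\bu))\le\int|\partial_\theta\tau(y)|^q\,d\mu(y,\theta)
\]
for every $j$ and every test function $\tau$.
\end{lem}

\begin{proof}
For $g\in C(K\times\Theta)$ define
\[
P(g):=\inf\Big\{\sum_j\alpha_jF(u_j):\ \alpha_j\ge0,\ \ g(y,\theta)\le\sum_j\alpha_j|\theta_j|^q\text{ on }K\times\Theta\Big\}.
\]
The functional $P$ is sublinear and vanishes on nonpositive functions. It is continuous, because $P(g)\le\max|g|\sum_jF(u_j)$. Write $g_\tau(y,\theta):=|\partial_\theta\tau(y)|^q$.

\smallskip
\noindent{\bf 1st step.} We claim that, for all test functions $\tau_1,\dots,\tau_l$ and all $\beta_i\ge0$,
\begin{equation}\label{MO}
\sum_i\beta_iF(\tau_i(\bu))\le P\Big(\sum_i\beta_ig_{\tau_i}\Big).
\end{equation}
It suffices to treat the case $\beta_i=1$. Indeed, this case shows that each $F(\tau_i(\bu))$ is finite. Rational weights then follow by repeating the $\tau_i$, and real weights by continuity.

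Suppose that $\sum_ig_{\tau_i}\le\sum_j\alpha_j|\theta_j|^q$. After an arbitrarily small increase of the $\alpha_j$ we have $\alpha_j=n_j/N$ with positive integers $n_j,N$. Integration along segments and Jensen's inequality give
\[
\sum_i|\tau_i(y)-\tau_i(y')|^q\le\sum_j\alpha_j|y_j-y_j'|^q\qquad\text{for }y,y'\in K.
\]
Split the coordinates of $\R^{n_1+\dots+n_k}$ into blocks of sizes $n_1,\dots,n_k$. Let $\pi_j(v)$ be the mean of the $j$-th block of $v$, truncated at $\pm R$, and let $\pi=(\pi_1,\dots,\pi_k)$. Let $T$ be the map whose components are the functions $\tau_i\circ\pi$, each repeated $N$ times. Then
\[
|T(v)-T(v')|_q^q\le\sum_jn_j|\pi_j(v)-\pi_j(v')|^q\le|v-v'|_q^q,
\]
so $T\in\mT_q$. In case (C) the components of $T$ are also nondecreasing and $1$-Lipschitz for $|\cdot|_\infty$, so $T\in\mT_+$. Apply \eqref{contr} to the list in which $u_j$ is repeated $n_j$ times. We obtain $N\sum_iF(\tau_i(\bu))\le\sum_jn_jF(u_j)$, and \eqref{MO} follows.

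\smallskip
\noindent{\bf 2nd step.} Define
\[
P'(g):=\inf\Big\{P\Big(g+\sum_i\beta_ig_{\tau_i}\Big)-\sum_i\beta_iF(\tau_i(\bu))\Big\},
\]
where the infimum is over all finite families as in \eqref{MO}. By \eqref{MO} we have $-P(-g)\le P'(g)\le P(g)$, and $P'$ is sublinear. The Hahn--Banach theorem gives a linear functional $L\le P'$. If $g\le0$ then $L(g)\le P(g)=0$, so $L$ is the integral with respect to a finite nonnegative measure $\mu$. Finally,
\[
L(|\theta_j|^q)\le P(|\theta_j|^q)\le F(u_j),\qquad L(-g_\tau)\le P'(-g_\tau)\le-F(\tau(\bu)).\qedhere
\]
\end{proof}

\subsection{Construction of the networks}
The measure $\mu$ may be singular. We discretize it with a box spline \cite{BHR}, for which directional derivatives are exact averages of difference quotients.

\begin{prop}\label{net}
Let $F\in\mM_+$ (resp.\ $F\in\mM_p$), let $u_1,\dots,u_k$ be bounded functions with $F(u_j)<\infty$, and let $\lambda,\eps>0$. There are a network (resp.\ a $p$-network) and $U_1,\dots,U_k\in\R^W$ such that:
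\begin{itemize}
\item[(i)] $\|JU_j-u_j\|\le\eps$ and $\mE(U_j)\le F(u_j)+\eps$ for all $j$;
\item[(ii)] for every $U\in\R^W$ there is $w\in L^p(\Om)$ with $F(w)+\lambda\|JU-w\|^p\le\mE(U)$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf 1st step.} Let us reduce to finitely many integer directions. Take $K$ and $\mu$ as in Lemma \ref{dual}. For a positive integer $N$ and $\nu\in\Z^k$ put $b_\nu(\theta):=\prod_j(1-|N\theta_j-\nu_j|)_+$. Then $\sum_\nu b_\nu(\theta)=1$ and $\sum_\nu b_\nu(\theta)\nu=N\theta$. Let $\mu_\nu$ be the projection on $K$ of the measure $N^{-q}b_\nu\,\mu$. Let $\Lambda\subset\Z^k\setminus\{0\}$ be a finite set which contains $\be_1,\dots,\be_k$, the vector $\mathbf 1:=(1,\dots,1)$, and every $\nu\neq0$ with $\mu_\nu\ne0$. By convexity,
\begin{equation}\label{low}
F(\tau(\bu))\le\sum_{\nu\in\Lambda}\int_K|\partial_\nu\tau|^q\,d\mu_\nu
\end{equation}
for every test function $\tau$. We fix $N$ so large that, for all $j$,
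\begin{equation}\label{up}
\sum_{\nu\in\Lambda}|\nu_j|^q\mu_\nu(K)\le\int\big(|\theta_j|+1/N\big)^q\,d\mu\le F(u_j)+\eps/2.
\end{equation}

\noindent{\bf 2nd step.} Let $\kappa$ be the convolution of a smooth compactly supported probability density with the uniform probability measures on all the segments $[0,\nu]$, $\nu\in\Lambda$. Let $\kappa_\nu$ be the same convolution with the segment $[0,\nu]$ omitted. For $\delta>0$ and $U:\Z^k\to\R$ define the smooth function
\[
\tau_U(y):=\int_{\R^k}U\big(\lfloor y/\delta+s\rfloor\big)\,\kappa(s)\,ds,
\]
where integer parts are taken coordinatewise. If $\tau_{U,\nu}$ is defined in the same way from $\kappa_\nu$, then $\tau_U(y)=\int_0^1\tau_{U,\nu}(y+t\delta\nu)\,dt$. Hence $\delta\,\partial_\nu\tau_U(y)=\tau_{U,\nu}(y+\delta\nu)-\tau_{U,\nu}(y)$. We can therefore write
\begin{equation}\label{spline}
\tau_U(y)=\sum_z\omega(y,z)U(z),\qquad
\partial_\nu\tau_U(y)=\sum_z\omega_\nu(y,z)\frac{U(z+\nu)-U(z)}{\delta}.
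\end{equation}
The weights $\omega,\omega_\nu$ are nonnegative, continuous in $y$, and have sum $1$ over $z\in\Z^k$. They vanish unless $|z-y/\delta|_\infty\le C$, with $C$ independent of $\delta$. We take $C\ge|\nu|_\infty$ for all $\nu\in\Lambda$.

\smallskip
\noindent{\bf 3rd step.} Let $W$ be the set of $z\in\Z^k$ at $\ell^\infty$ distance at most $2C$ from $K/\delta$. For $y\in K$ the formulas \eqref{spline} involve only the values of $U$ on $W$. We extend each $U\in\R^W$ by zero. Set $\Om_z:=\{x\in\Om:\lfloor\bu(x)/\delta\rfloor=z\}$ and
\begin{align*}
\mE_1(U)&:=\sum_{\nu\in\Lambda}\sum_{z}\Big(\int_K\omega_\nu(y,z)\,d\mu_\nu(y)\Big)\Big|\frac{U(z+\nu)-U(z)}{\delta}\Big|^q,\\
\mE_2(U)&:=\sum_{z,z'\in W}\Big(\int_{\Om_z}\omega(\bu(x),z')\,dx\Big)|U(z')-U(z)|^p,\\
\mE(U)&:=\mE_1(U)+\lambda\mE_2(U)+\gamma\sum_{z,z'\in W}|U(z')-U(z)|^p,
\end{align*}
with $\gamma>0$. In case (C) we redefine $\mE(U):=\infty$ unless
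\begin{equation}\label{constr}
U(z+\be_j)-U(z)\ge0\quad(1\le j\le k),\qquad U(z+\mathbf 1)-U(z)\le\delta
\end{equation}
whenever the nodes involved belong to $W$. Collecting the terms which concern the same pair of nodes, we obtain a network. In case (P) it is a $p$-network.

Let $U_j(z):=\delta z_j$. Then $U_j$ satisfies \eqref{constr} and $|JU_j-u_j|\le\delta$. Moreover $\mE_1(U_j)$ is the left-hand side of \eqref{up}, and $\mE_2(U_j)\le|\Om|(C+1)^p\delta^p$. Choosing first $\delta$ and then $\gamma$ small, we get (i).

To prove (ii) we may assume $\mE(U)<\infty$. Then $\tau_U$ is a test function; in case (C) this follows from \eqref{spline} and \eqref{constr}. Put $w:=\tau_U(\bu)$. By \eqref{low}, \eqref{spline} and Jensen's inequality, $F(w)\le\mE_1(U)$ and $\|JU-w\|^p\le\mE_2(U)$.
\end{proof}

\begin{teo}\label{netapprox}
Every $F\in\mM_+$ is a Mosco limit of functionals of networks. Every $F\in\mM_p$ is a Mosco limit of functionals of $p$-networks.
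\end{teo}

\begin{proof}
Let $(u_j)_j$ be given by Lemma \ref{elem}. Let $G_h$ be the functional of the network which Proposition \ref{net} associates with $u_1,\dots,u_h$, $\lambda=h$ and $\eps=1/h$. By (i), condition (2) holds at every $u_j$, hence everywhere.

Let $v_h\rightharpoonup v$, and pass to a subsequence along which $G_h(v_h)$ is bounded. By (ii) there are $w_h$ with $F(w_h)+h\|v_h-w_h\|^p\le G_h(v_h)$. Then $w_h\rightharpoonup v$. Since $F$ is convex and lsc, $F(v)\le\liminf_hF(w_h)\le\liminf_hG_h(v_h)$.
\end{proof}

\begin{oss}
In this section $\Om$ can be replaced by any finite measure space with separable $L^p$. Thus Theorem \ref{netapprox} also applies to functionals on fractals and on finite sets.
\end{oss}

\section{$\Gamma$-closure of integral functionals depending on vector fields}

\subsection{Realization of networks}

\begin{prop}\label{realize}
Let $n\ge3$ and let $X$ satisfy (CP). The functional $G$ of a network is a Mosco limit of functionals $F_{f,X}$ with $f$ admissible. For a $p$-network one can take $f(x,\eta)=a(x)|\eta|^p$, with $a$ smooth and positive on $\R^n$.
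\end{prop}

\begin{proof}
{\bf 1st step.} We may assume that $\vf_e(t)\le C|t|^p$ for all $e$. This is automatic for $p$-networks. In general, the laws
\[
\vf_e^j(t):=\min_s\{\vf_e(s)+j|t-s|^p\}\le j|t|^p
\]
increase to $\vf_e$ as $j\to\infty$. The corresponding functionals $G^j$ increase to $G$. Indeed, if $\sup_jG^j(u)<\infty$, then the minimizers defining $G^j(u)$ are bounded, and any limit point $U$ satisfies $JU=u$ and $\mE(U)\le\sup_jG^j(u)$. So Theorem \ref{att} applies. After this reduction $U\mapsto G(JU)$ is finite and convex, hence continuous.

\smallskip
\noindent{\bf 2nd step.} Fix a positive integer $h$. We embed the network in $\Om$. By Vitali's covering theorem we can assign to each node $z$ finitely many closed balls in $\Om$, at least one, whose union differs from $\Om_z$ by a set of measure less than $1/h$. We also assign to each edge $e$ a small open ball $B_e\Subset\Om$. All these balls can be taken with pairwise disjoint closures.

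The complement in $\Om$ of the closed balls is connected. Since $n\ge3$, it stays connected after the removal of finitely many segments. We can therefore draw, one after the other, pairwise disjoint polygonal arcs in $\Om$ which join prescribed pairs of balls and meet the closed balls only at their endpoints. For each $z$, we join one of its balls in this way to each of its other balls, and to $\overline B_e$ for each edge $e\ni z$. Let $\Sigma_z$ be the union of these arcs and of the balls of $z$. The sets $\Sigma_z$ are compact, connected and pairwise disjoint, and $\Sigma_z$ meets $\overline B_e$ exactly when $z\in e$.

Let $A_z\Subset\Om$ be the set of points at distance less than $\rho$ from $\Sigma_z$. For small $\rho$ these connected open sets have disjoint closures and $|A_z\triangle\Om_z|<1/h$. Moreover $A_z\cap B_e\ne\emptyset$ if $z\in e$, while $\overline A_z\cap\overline B_e=\emptyset$ otherwise.

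\smallskip
\noindent{\bf 3rd step.} We define an integrand on each $B_e$. Let $\mathcal W_e$ be the nonempty affine space of all $w\in W^{1,p}_X(\Om)$ with $w=0$ on $A_{e^-}$ and $w=1$ on $A_{e^+}$. Let $\xi$ be the element of least norm in the closure of $\{Xw:w\in\mathcal W_e\}$ in $L^p(B_e;\R^m)$. By truncation and uniform convexity there are $w_j\in\mathcal W_e$ with $0\le w_j\le1$ and $Xw_j\to\xi$ in $L^p(B_e;\R^m)$.

The number $\sigma:=\int_{B_e}|\xi|^p\,dx$ is positive. Otherwise a weak limit $w$ of a subsequence of $(w_j)_j$ would satisfy $Xw=0$ in $B_e$, with $w=0$ on $B_e\cap A_{e^-}$ and $w=1$ on $B_e\cap A_{e^+}$, contradicting (CP).

By minimality, $\int_{B_e}|\xi|^{p-2}\xi\cdot Xw\,dx=\sigma$ for all $w\in\mathcal W_e$. Suppose that $u\in W^{1,p}_X(\Om)$ equals a constant $U(z)$ on each $A_z$, and put $t_e:=U(e^+)-U(e^-)$. If $w\in\mathcal W_e$, then also $w+u-U(e^-)-t_ew\in\mathcal W_e$. Hence
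\begin{equation}\label{flux}
\frac1\sigma\int_{B_e}|\xi|^{p-2}\xi\cdot Xu\,dx=t_e.
\end{equation}
For $x\in B_e$ define
\[
f_e(x,\eta):=\frac{|\xi(x)|^p}{\sigma}\,\vf_e\Big(\frac{\xi(x)\cdot\eta}{|\xi(x)|^2}\Big),
\]
with $f_e(x,\cdot):=0$ if $\xi(x)=0$. For a $p$-network we take instead $f_e(x,\eta):=c_e|\eta|^p/\sigma$. In both cases $f_e(x,\cdot)$ is convex, $0\le f_e\le C|\eta|^p/\sigma$, and $\int_{B_e}f_e(x,t\xi)\,dx=\vf_e(t)$. From \eqref{flux} we get
\begin{equation}\label{edge}
\int_{B_e}f_e(x,Xu)\,dx\ge\vf_e(t_e),
\end{equation}
by Jensen's inequality for the probability measure $|\xi|^p\,dx/\sigma$ in the first case and by H\"older's inequality in the second.

The integral of $f_e$ is a convex functional on $L^p(B_e;\R^m)$ which is bounded, hence Lipschitz, on bounded sets. So we can fix $w_e\in\mathcal W_e$ with $0\le w_e\le1$ and
\begin{equation}\label{almost}
\int_{B_e}f_e(x,tXw_e)\,dx\le\vf_e(t)+1/h\qquad\text{for }|t|\le h.
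\end{equation}

\noindent{\bf 4th step.} Take $\psi_z\in C_c^\infty(\Om;[0,1])$ with disjoint supports and $\psi_z=1$ on $A_z$. Take $\zeta_e\in C_c^\infty(\Om;[0,1])$ with disjoint supports, $\zeta_e=1$ near $\overline B_e$, and $\zeta_e=0$ on $A_z$ for $z\notin e$. For $U\in\R^W$ set
\begin{equation}\label{glue}
v_U:=\Big(1-\sum_e\zeta_e\Big)\sum_zU(z)\psi_z+\sum_e\zeta_e\big(U(e^-)+t_ew_e\big).
\end{equation}
Then $|v_U|\le|U|_\infty$, $v_U=U(z)$ on $A_z$, and $Xv_U=t_eXw_e$ on $B_e$. Since $v_U\in W^{1,p}_X(\Om)$ depends linearly on $U$, there is $\gamma>0$ such that $\gamma\int_\Om|Xv_U|^p\,dx\le|U|_\infty^p/h$ for all $U$. Put $A:=\bigcup_zA_z$ and
\[
H_h(u):=\sum_e\int_{B_e}f_e(x,Xu)\,dx+\gamma\int_\Om|Xu|^p\,dx
\]
if $u\in W^{1,p}_X(\Om)$ and $Xu=0$ on $A$, and $H_h(u):=\infty$ otherwise.

This is the increasing limit, as $j\to\infty$, of the functionals \eqref{F} with the admissible integrands $\sum_e\chi_{B_e}f_e+(\gamma+j\chi_A)|\eta|^p$. For a $p$-network these have the form $a(x)|\eta|^p$. As $A$ and the $B_e$ are open, $a$ is in turn an increasing limit of smooth functions bounded below by $\gamma$. By Theorem \ref{att} it remains to show that $H_h$ Mosco converges to $G$. We now indicate the dependence on $h$ by a superscript.

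If $u=JU$ and $G(u)=\mE(U)$, then $v_U^h\to u$ in measure and boundedly, hence in $L^p(\Om)$. By \eqref{almost}, $\limsup_hH_h(v_U^h)\le G(u)$.

Let $u_h\rightharpoonup u$, and pass to a subsequence along which $H_h(u_h)$ has a finite limit. By (CP), $u_h$ equals a constant $U_h(z)$ on $A_z^h$. By \eqref{edge},
\[
H_h(u_h)\ge\mE(U_h)\ge G(JU_h).
\]
If $|\Om_z|>0$, then $U_h(z)$ is bounded, because $\|u_h\|$ is bounded and $|A_z^h|\to|\Om_z|$. Along a further subsequence these values converge, so that $JU_h\to JU$ for some $U$. Since $u_h=JU_h$ outside a set whose measure tends to $0$, we have $u=JU$. By continuity $G(JU_h)\to G(u)$, and the proof is complete.
\end{proof}

\subsection{The closure theorems}

\begin{teo}\label{mainP}
Let $n\ge3$, let $X$ satisfy (CP) and let $F:L^p(\Om)\to[0,\infty]$. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ is a $\Gamma$-limit of $p$-Dirichlet integrals, whose weights and vector fields may vary along the sequence;
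\item[(b)] $F\in\mM_p$;
\item[(c)] $F$ is a Mosco limit of $p$-Dirichlet integrals $\int_\Om a_h|Xu|^p\,dx$, with $a_h$ smooth and positive on $\R^n$.
\end{itemize}
\end{teo}

\begin{teo}\label{mainC}
Under the same assumptions, the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is a $\Gamma$-limit of functionals $F_{f_h,Y^h}$, with $f_h$ admissible and $Y^h$ finite families of Lipschitz vector fields;
\item[(b)] $F\in\mM_+$;
\item[(c)] $F$ is a Mosco limit of functionals $F_{f_h,X}$, with $f_h$ admissible.
\end{itemize}
\end{teo}

\begin{proof}[Proof of Theorems \ref{mainP} and \ref{mainC}]
Proposition \ref{nec} shows that (a) implies (b). Theorem \ref{netapprox} and Proposition \ref{realize} show that (b) implies (c). Clearly (c) implies (a).
\end{proof}

\begin{oss}
Taking $Y^h=a_h^{1/p}X$, we see that $\mM_p$ is also the set of limits of the unweighted integrals $\int_\Om|Y^hu|^p\,dx$. For $p=2$, the rotations of $\R^2$ by $\pm\pi/4$ in \eqref{contr} give the parallelogram law, and the case $k=l=1$ gives the Markov property. Thus the elements of $\mM_2$ are Dirichlet forms, possibly not densely defined, in agreement with \cite{Mo,CS1}.
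\end{oss}

\subsection{Equicoercive sequences}
The construction above uses insulating regions. If $p\le n-1$, segments have zero $p$-capacity and thin wires need no insulation. Let $\Psi(u):=\int_\Om|Du|^p\,dx$ on $W^{1,p}(\Om)$, and $\Psi:=\infty$ elsewhere.

\begin{teo}\label{coercive}
Let $\Om$ have Lipschitz boundary and let $1<p\le n-1$. If $F\in\mM_p$, then $\Psi+F$ is a Mosco limit of functionals $\int_\Om a_h|Du|^p\,dx$ with smooth weights $a_h\ge1$. If $F\in\mM_+$, then $\Psi+F$ is a Mosco limit of functionals $F_{f_h,D}$ with admissible integrands $f_h(x,\eta)\ge|\eta|^p$.
\end{teo}

\begin{proof}
{\bf 1st step.} For a network and $\lambda>0$ consider the continuous convex functional
\[
\widetilde G(u):=\min_U\{\mE(U)+\lambda\|u-JU\|^p\}.
\]
By Proposition \ref{nec}, $\Psi+F$ lies in the same class as $F$. Let $(u_j)_j$ be given by Lemma \ref{elem} for $\Psi+F$. Apply Proposition \ref{net} to $F$ and $u_1,\dots,u_h$, with $\lambda=h$ and $\eps=1/h$. Then $\widetilde G_h(u_j)\le F(u_j)+h^{-1}+h^{1-p}$ for $j\le h$, and
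\[
\widetilde G_h(v)\ge\inf_w\{F(w)+2^{1-p}h\|v-w\|^p\}.
\]
As in Theorem \ref{netapprox}, $\Psi+\widetilde G_h$ Mosco converges to $\Psi+F$. It is thus enough to approximate a fixed functional $\Psi+\widetilde G$. As in Proposition \ref{realize}, we may assume $\vf_e(t)\le C|t|^p$.

\smallskip
\noindent{\bf 2nd step.} For small $r>0$ let $Q_i$ be those closed cubes of a grid of side $r$ which lie in $\Om$. Let $K_i$ be the closed ball concentric with $Q_i$ of radius $\theta r$, where $\theta:=r^{1/(2n)}$. Add a node $i$ for each cube, and join it to each $z\in W$ with the law $\lambda|Q_i\cap\Om_z||t|^p$. If the new nodes have values $s_i$, the total energy is
\[
\mE'(U,s)=\mE(U)+\lambda\sum_i\int_{Q_i}|s_i-JU|^p\,dx.
\]
Draw balls and arcs for the enlarged network as in the second step of Proposition \ref{realize}, with the following changes. The only ball of the node $i$ is $K_i$. Each $z\in W$ receives one small ball, which is afterwards replaced in $\Sigma_z$ by the radii ending at its arcs. The two arcs which reach $\overline B_e$ do so radially, at the endpoints of a diameter. Let $b_e$ be the vector from the endpoint in $\Sigma_{e^-}$ to the one in $\Sigma_{e^+}$.

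For small $\rho$ let $A_z,A_i$ be the $2\rho$-neighbourhoods of $\Sigma_z,\Sigma_i$, and let $Z_e$ be the open cylinder of radius $\rho$ whose axis is that diameter. Define
\[
H_r(u):=\Psi(u)+\sum_e\frac1{|Z_e|}\int_{Z_e}\vf_e(b_e\cdot Du)\,dx
\]
if $u\in W^{1,p}(\Om)$ is constant on each $A_z$ and each $A_i$, and $H_r(u):=\infty$ otherwise. For a $p$-network replace $b_e\cdot Du$ by $|b_e||Du|$. By monotone approximation, as before, $H_r$ is a Mosco limit of functionals of the required form. We show that $H_r$ Mosco converges to $\Psi+\widetilde G$ as $r\to0$, if $\rho=\rho(r)$ is small enough.

Let $H_r(u)<\infty$ and let $U(z),s_i$ be the constant values of $u$. The bases of $Z_e$ lie in $A_{e^\pm}$, so the mean of $b_e\cdot Du$ on $Z_e$ is the difference of the values at $e^+$ and $e^-$. Jensen's inequality gives $H_r(u)\ge\Psi(u)+\mE'(U,s)$. By the Poincar\'e inequality,
\[
\sum_i\int_{Q_i}|u-s_i|^p\,dx\le C\theta^{-n}r^p\,\Psi(u)=Cr^{p-1/2}\,\Psi(u).
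\]
Hence, if $u_r\rightharpoonup u$ with $H_r(u_r)$ bounded, the corresponding functions $\sum_is_i\chi_{Q_i}$ converge weakly to $u$ and the corresponding vectors $U$ are bounded. Weak lower semicontinuity yields $\liminf_rH_r(u_r)\ge\Psi(u)+\widetilde G(u)$.

\smallskip
\noindent{\bf 3rd step.} It suffices to prove (2) for $u\in C^\infty(\overline\Om)$. Let $U$ be a minimizer for $\widetilde G(u)$ and let $s_i$ be the value of $u$ at the centre of $Q_i$. Then $\mE'(U,s)\to\widetilde G(u)$. Using cut-off functions, choose $u^r$ equal to $s_i$ on $2K_i$ and to $u$ outside $\bigcup_i3K_i$, with gradient bounded uniformly in $r$. Since $|\bigcup_i3K_i|\to0$, we have $u^r\to u$ in $W^{1,p}(\Om)$.

Let $v$ be given by \eqref{glue} for the values $(U,s)$, with these choices. The cut-off functions are independent of $\rho$, and near the support of $\zeta_e$ the sets $\Sigma_{e^\pm}$ reduce to radial segments. The function $w_e$ depends only on the axial coordinate of $Z_e$. It passes affinely from $0$ to $1$ between the two cross sections at distance $2\rho$ from the bases, and is constant on either side. For small $\rho$ the function $v$ takes the prescribed values on $A_z,A_i$, and its $W^{1,\infty}$ norm is at most $C_r|(U,s)|_\infty$. As $\rho\to0$, the sum over the edges in $H_r(v)$ tends to $\mE'(U,s)$, locally uniformly in $(U,s)$.

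The union of all arcs, radii and diameters has zero $p$-capacity, since $p\le n-1$ \cite[Section 4.7]{EG}. So there are smooth functions $\phi_\rho$, equal to $1$ on its $2\rho$-neighbourhood, which tend to $0$ in $W^{1,p}(\Om)$. The function
\[
u_r:=u^r+\phi_\rho(v-u^r)
\]
coincides with $v$ on all the sets $A_z$, $A_i$, $Z_e$. If $\rho(r)\to0$ fast enough, at a rate which can be chosen independently of $u$, then $u_r\to u$ in $W^{1,p}(\Om)$ and $H_r(u_r)\to\Psi(u)+\widetilde G(u)$.
\end{proof}

We do not claim that every limit of an equicoercive sequence has the form $\Psi+F$ above.

\section{Consequences and a counterexample}

Throughout this section $n\ge3$ and $X$ satisfies (CP).

\subsection{Autonomous limits of $p$-Dirichlet integrals}
Kwapie\'n's theorem \cite{Kw} states that a Banach space $E$ is isometric to a quotient of a subspace of an $L^p$ space if and only if $\vf=\|\cdot\|_E^p$ satisfies \eqref{matrix} for every matrix $M$ of $\ell^p$ operator norm at most $1$.

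\begin{cor}\label{SQ}
Let $f:\R^n\to[0,\infty)$ be an admissible integrand independent of $x$. Then $F_{f,D}$ is a $\Gamma$-limit of $p$-Dirichlet integrals if and only if $f^{1/p}$ is a norm which makes $\R^n$ isometric to a quotient of a subspace of an $L^p$ space.
\end{cor}

\begin{proof}
Let $F_{f,D}\in\mM_p$. By Lemma \ref{elem}, applied to linear functions, $f$ is even and $p$-homogeneous. Since it is convex and positive outside the origin, $f^{1/p}$ is a norm. With $T$ and $u_1,\dots,u_k$ linear, \eqref{contr} becomes \eqref{matrix} for $\vf=f$. Conversely, if $f$ satisfies \eqref{matrix} for all $\ell^p$ contractions $M$, the proof of Proposition \ref{nec} gives $F_{f,D}\in\mM_p$. We conclude by Theorem \ref{mainP} and Kwapie\'n's theorem.
\end{proof}

\subsection{Nonlinear Dirichlet forms which are not limits}
A convex lsc functional on $L^2(\Om)$ is a \emph{nonlinear Dirichlet form} if its gradient flow preserves order and contracts the $L^\infty$ distance \cite{CG}. This is equivalent to \eqref{contr} for the maps
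\[
(y_1,y_2)\mapsto\big(y_1-g(y_1-y_2),\,y_2+g(y_1-y_2)\big),
\]
where $g$ is the positive part or a truncation at levels $\pm\alpha$ (see \cite{BH}). These maps belong to $\mT_+$.

\begin{counterex}\label{counter}
For every $k_0\ge2$ there is a continuous convex functional $F:L^1(\Om)\to[0,\infty)$, vanishing on constants, which satisfies \eqref{contr} for all $T\in\mT_+$ with $k\le k_0$, but whose restriction to $L^p(\Om)$ is not a $\Gamma$-limit of functionals \eqref{F}. In particular, $F$ is a nonlinear Dirichlet form which is not a limit.
\end{counterex}

\begin{proof}
Let $r:=k_0+3$ and $V:=\{0,1,\dots,r\}$. Consider the $2r-1$ pairs
\[
R_i:=\{i,i+1\}\ \ (1\le i<r),\qquad R_r:=\{r,1\},\qquad P_i:=\{0,i\}\ \ (2\le i\le r).
\]
Define $S$ on the subsets of $V$ by
\[
S(\emptyset)=S(V)=0,\quad S(\{0\})=2,\quad S(\{i\})=r-1\ \ (i\ge1),\quad S(R_i)=S(P_i)=r,
\]
and $S=r+1$ on all other sets. Except for its value at $V$, this is the polymatroid of \cite{Ki}. For $t\in\R^V$ set
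\[
E(t):=\int_\R S(\{v\in V:t_v>s\})\,ds.
\]
The function $E$ is Lipschitz. Split $\Om$ into sets $\Om_0,\dots,\Om_r$ of positive measure, and let $F(u)$ be the mean of $E(u(x_0),\dots,u(x_r))$ over $\Om_0\times\dots\times\Om_r$.

\smallskip
\noindent{\bf 1st step.} We prove \eqref{contr} for $k\le k_0$, which also gives convexity. It suffices to do so for $E$. For $2\le j\le r-1$ put
\[
\mN^+:=\{R_1,\dots,R_{j-1},\{j\}\},\qquad\mN^-:=\{\{j+1\},R_{j+1},\dots,R_r\}.
\]
Let $E_j(t)$ be the minimum of
\[
\sum_\pm\Big[\#\mN^\pm\,(z^\pm-b)_++(t_0-z^\pm)_++\sum_{C\in\mN^\pm}(m_C-z^\pm)_+\Big]
\]
over the real numbers $b,z^\pm,m_C$ such that $b\le t_v$ for all $v\in V$ and $m_C\ge t_i$ for all $i\in\{1,\dots,r\}\setminus C$. Each term and each constraint is given by a nonnegative convex function of a difference, vanishing at $0$. Applying $T$ to minimizers and using Remark \ref{incr}, we see that $E_j$ satisfies \eqref{contr} for all $T\in\mT_+$.

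The minimum is attained at
\[
b=\min_{v\in V}t_v,\qquad m_C=\max_{i\in\{1,\dots,r\}\setminus C}t_i,\qquad z^\pm=\min\Big\{t_0,\min_{C\in\mN^\pm}m_C\Big\},
\]
and equals $\sum_\pm[t_0+\sum_{C\in\mN^\pm}m_C-z^\pm-\#\mN^\pm\,b]$. This is a linear combination, with coefficients of sum zero, of expressions built from maxima and minima. Hence $E_j(t)=\int_\R E_j(\chi_{\{t>s\}})\,ds$. For $A\ne V$ the same formula gives
\[
E_j(\chi_A)=r+1-\sum_\pm\Big(\#\{C\in\mN^\pm:A\setminus\{0\}\subset C\}-\chi_A(0)\Big)_+.
\]
Every $i\ge1$ belongs to exactly two sets of $\mN^+\cup\mN^-$, and these lie in the same family unless $i=1$. It follows that $E_j(\chi_A)=S(A)$ for all $A\ne R_j$, while $E_j(\chi_{R_j})=S(R_j)+1$. Thus $E\le E_j$, with equality at every $t$ which does not have $R_j$ as a superlevel set.

A vector has at most one superlevel set with two elements, and there are $k_0+1$ choices of $j$. Given at most $k_0$ vectors, we can therefore choose $j$ so that $E=E_j$ at all of them. Then \eqref{contr} for $E_j$ implies \eqref{contr} for $E$.

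\smallskip
\noindent{\bf 2nd step.} We construct $T\in\mT_+$, with $k=l=2r-1$, for which \eqref{contr} fails. Label the standard basis of $\R^{k}$, in this order, as
\[
b_2,\dots,b_{r-1},\ c,\ d,\ a_2,\dots,a_r.
\]
A second basis is formed by
\[
\varrho_1:=c,\quad\varrho_i:=b_i\ (2\le i<r),\quad\varrho_r:=c+d,\quad\pi_i:=\varrho_{i-1}-\varrho_i+a_i\ (2\le i\le r).
\]
For a subset $I$ of the second basis, let $L(I)$ be the set of positions of the first nonzero coordinates of the nonzero vectors in the span of $I$. The map $L$ is increasing, and $\#L(I)=\#I$ by row reduction. Index the variables of $T$ by the second basis and its components by the first, and define
\[
T_\beta(y):=\max_{I:\,\beta\in L(I)}\ \min_{j\in I}y_j.
\]
Then $\{\beta:T_\beta(y)>s\}=L(\{j:y_j>s\})$, so $T(y)$ is a rearrangement of $y$. The map $T$ preserves order and commutes with the addition of constants, hence $T\in\mT_\infty$. Moreover
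\[
|T(y)-T(y')|_1\le\sum_\beta\big(T_\beta(y\vee y')-T_\beta(y\wedge y')\big)=|y-y'|_1.
\]
Thus $T\in\mT_+$. With the convention $b_1=b_r:=c$ we have
\begin{gather*}
L(\{\varrho_{i-1},\varrho_i,\pi_i\})=\{b_{i-1},b_i,a_i\}\quad(2\le i\le r),\qquad L(\{\varrho_1,\varrho_r\})=\{c,d\},\\
L(\{\pi_2,\dots,\pi_r\})=\{b_2,\dots,b_{r-1},d\}.
\end{gather*}
The last identity follows from $\pi_2+\dots+\pi_i=\varrho_1-\varrho_i+a_2+\dots+a_i$.

For $A\subset V$ let $u_A$ be the characteristic function of $\bigcup_{v\in A}\Om_v$, so that $F(u_A)=S(A)$. Insert $u_{R_i}$ in the variable $\varrho_i$ and $u_{P_i}$ in the variable $\pi_i$. The three identities above compute the result on $\Om_i$, $\Om_1$ and $\Om_0$, respectively. They show that its components are the functions $u_A$ with $A$ equal to
\[
\{i\}\ \ (2\le i\le r),\qquad\{0,i,i+1\}\ \ (2\le i<r),\qquad\{r,1,2\},\qquad\{0,1\}.
\]
The left-hand side of \eqref{contr} is then $(r-1)^2+r(r+1)=r(2r-1)+1$, while the right-hand side is $r(2r-1)$. By Proposition \ref{nec}, $F$ is not a $\Gamma$-limit.
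\end{proof}

We do not know whether a bounded number of arguments suffices to define $\mM_p$ when $p\ne2$.

\subsection{Vector-valued functions}
Let now $u$ take values in $\R^d$ with $d\ge2$, and let the integrands in \eqref{F} be defined on $d\times m$ matrices, still subject to $(I_1)$ and $(I_2)$. Then no contraction property survives beyond convexity. For linear elasticity an analogous quadratic result is proved in \cite{CS2}.

\begin{teo}\label{vector}
A functional $F:L^p(\Om;\R^d)\to[0,\infty]$ is a $\Gamma$-limit of functionals \eqref{F} if and only if it is convex, lsc and vanishes on constants. In this case it is a Mosco limit of functionals $F_{f_h,X}$.
\end{teo}

\begin{proof}
The three properties pass to $\Gamma$-limits \cite{DM}. For the converse, note that the proof of Proposition \ref{realize} is unchanged for networks with node values in $\R^d$ and laws defined on $\R^d$: one reads $\xi(x)\cdot\eta$ as the vector $\eta\,\xi(x)$. The lower bound on the laws can be dropped if the resulting functional is lsc. Indeed, one can add $\gamma|t|^p$ to each law and let $\gamma$ decrease to $0$.

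By separability, $F$ is an increasing limit of functionals
\[
u\mapsto\max_{i\le h}\Big(\int_\Om g_i\cdot u\,dx-b_i\Big)_+,
\]
formed from continuous affine minorants of $F$. Here $b_i\ge0$ and $\int_\Om g_i\,dx=0$, because $F$ vanishes on constants. Each of these continuous functionals is the Mosco limit of the decreasing sequence of its restrictions to functions which are constant on the sets of finer and finer partitions. It is thus enough to represent by a network a function of finitely many node values of the form
\[
\max_i(L_i(U)-b_i)_+,\qquad L_i(U)=\sum_zg_{i,z}\cdot\big(U(z)-U(o)\big),
\]
where $o$ is a fixed node. By translation invariance we may suppose $U(o)=0$. All the nodes added below have $\Om_z=\emptyset$.

Given nodes with values $A,B$ and a linear projection $P$ of $\R^d$, add a node whose value $C$ is subject to $C-A\in\operatorname{ran}P$ and $C-B\in\ker P$. These constraints force $C=A+P(B-A)$. In particular we can produce $PB$. Every rank-one map $v\mapsto(g\cdot v)a$ is a product of two projections, namely $v\mapsto(g\cdot v)a'$ followed by $v\mapsto(g'\cdot v)a$. Here $a'$ is not parallel to $a$ and $g\cdot a'=g'\cdot a'=g'\cdot a=1$, which can be arranged because $d\ge2$.

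So we can produce $(g\cdot B)\be_1$ and $(g\cdot B)\be_2$ for any $g$. From $s\be_1$ and $t\be_2$ we obtain $s\be_1+t\be_2$, using the orthogonal projection onto $\R\be_2$, and then $(s+t)\be_1$. In this way we construct nodes with values $L_i(U)\be_1$. Add a last node with value $Z$, constraints $(L_i(U)\be_1-Z)\cdot\be_1\le b_i$, and cost $((Z-U(o))\cdot\be_1)_+$. All the laws used are nonnegative, convex, lsc and vanish at $0$, and the least energy is $\max_i(L_i(U)-b_i)_+$.
\end{proof}

\end{document}
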